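\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that two non-degenerate subspaces of complementary
dimensions are likely to span a classical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a non-degenerate symplectic, hermitian or orthogonal space of
dimension $n+n'$ over a finite field $\F$. Glasby, Niemeyer and Praeger proved,
under mild conditions, that random non-degenerate subspaces of dimensions $n$
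and $n'$ span $V$ with probability at least $1-c/|\F|$. We give a short,
elementary and computer-free proof of their theorem. It yields $c=3/2$ in the
unitary and symplectic cases and $c=5/2$ in the orthogonal case, each smaller
than the original constant.

\medskip\noindent
\emph{Keywords:} finite classical group, complementary subspaces,
non-degenerate subspace
\end{abstract}

\section{Introduction}\label{S:intro}

Let $V$ be a vector space of dimension $n+n'$ over a finite field $\F$. A
random $n$-subspace and a random $n'$-subspace span $V$ with probability
greater than $1-3/(2|\F|)$, see \cite[Lemma~2.1]{GNP}. Glasby, Niemeyer and
Praeger \cite[Theorem~1.1]{GNP} showed that a bound of the same shape holds
when $V$ carries a classical form and only non-degenerate subspaces are
allowed. They needed explicit bounds to analyse algorithms that recognise
classical groups; see \cite{GNP2,GNP3} for this application. We give a short
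proof of their theorem, for all of its parameters and with smaller constants.

\begin{theorem}\label{T:main}
Suppose that $V=\F^{n+n'}$ carries a non-degenerate form, where the form, the
field $\F$, the positive integers $n,n'$ and the constant $c$ are as in a line
of Table~$\ref{tab}$. Let $\cU$ and $\cU'$ be non-empty sets of non-degenerate
subspaces of dimensions $n$ and $n'$ respectively, each invariant under the
isometry group of $V$. Then the proportion of pairs $(U,U')\in\cU\times\cU'$
with $U+U'=V$ is at least $1-c/|\F|>0$.
\end{theorem}

\begin{table}[!ht]
\caption{Hypotheses and constants for Theorem~\ref{T:main}.}\label{tab}
\centering\small\smallskip
\begin{tabular}{lllccl}
\toprule
Case & Form & $|\F|$ & $c$ & $c$ in \cite{GNP} & Conditions\\
\midrule
unitary & hermitian & $q^2$ & $3/2$ & $9/5$ & $(n,n',q)\ne(1,1,2)$\\
symplectic & alternating & $q$ & $3/2$ & $5/3$ & $n,n'$ even\\
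orthogonal & quadratic & $q$ & $5/2$ & $43/16$ & $q\ge3$, $(n,n',q)\ne(1,1,3)$,\\
&&&&& $n,n'$ even if $q$ is even\\
\bottomrule
\end{tabular}
\end{table}

The statement in \cite{GNP} is the case where $\cU$ and $\cU'$ consist of all
non-degenerate subspaces of the given dimensions and, in the orthogonal case,
of given types.

We know of three earlier approaches. The proof in \cite{GNP} applies a union
bound to each orbit of $1$-subspaces and estimates the resulting functions of
$n,n'$ and $q$. It needs three terms of inclusion--exclusion for symplectic
spaces over $\F_2$. For orthogonal spaces it needs a case analysis by parities
and discriminants, and one computer calculation. Glasby, Ihringer and Mattheus
\cite{GIM} find the eigenvalues of a bipartite $q$-Kneser graph from characters
of the symmetric group, apply the expander mixing lemma, and check small
parameters by computer. They obtain $c=3/2$ in the unitary case, $c=10/7$ in
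the symplectic case, and $c=3/2$ in the orthogonal case with $n,n'$ even.
De~Boeck and Van de Voorde \cite{DV1,DV2} solve recurrences to find the exact
proportions, and hence sharper bounds, for all but quadratic forms in even
characteristic.

Our proof has two ingredients. In the unitary and orthogonal cases we start
with a double count, as in \cite[Section~3]{GNP}, but treat all orbits at once.
An isometry can map $u'\in U'$ to $u\in U$ only if $Q(u)-Q(u')=0$, and the left
side is itself a non-degenerate form on $U\times U'$. Its zeros are counted by
a textbook formula. The resulting bound involves only $n+n'$ and $q$, so the
separate dimensions, types and discriminants of $U$ and $U'$ play no role.

In the symplectic case we choose a symplectic basis of $U'$ one vector at a
time, and observe that no choice is more likely to create a dependence than a
uniformly random vector of $V$ would be. This works for all $q$, including
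$q=2$. The tools are familiar. Building a basis in this way is the usual method
of counting the symplectic group \cite[Chapter~8]{Taylor} and of sampling from
it \cite{KS}, and exposing one vector at a time is standard for random matrices
over finite fields, see for example \cite{Maples}. We have not seen either
ingredient applied to the present problem.

Orthogonal spaces over $\F_2$ lie outside the theorem of \cite{GNP}, and were
settled in \cite{GIM}. We do not recover that extension, nor the constant $3/2$
of \cite{GIM} for orthogonal subspaces of even dimension.

\begin{problem}
Find an equally short argument for orthogonal spaces over $\F_2$.
\end{problem}

The three lines of Table~\ref{tab} are treated in Theorems~\ref{T:U},
\ref{T:Sp} and~\ref{T:O}.

\section{Notation and plan for proving
Theorem~\texorpdfstring{\ref{T:main}}{1.1}}\label{S:plan}

Write $d=n+n'$ and let $G$ be the isometry group of $V$. Let $\beta$ be the
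alternating form, the hermitian form, or the polar form of the quadratic form
$Q$. In the unitary case put $Q(v)=\beta(v,v)\in\F_q$. As in \cite{GNP}, the
form $\beta$ is non-degenerate on $V$ and on each member of $\cU$ and $\cU'$.
We assume only the standard normal forms of finite classical spaces, recalled
where they are used, and Witt's Theorem: every isometry between two subspaces
of $V$ extends to an element of $G$ \cite[Theorem~7.4]{Taylor}.

For subspaces $U,U'$ of dimensions $n,n'$ define
\[
  \varphi=\varphi(U,U')=\frac{|\{g\in G : U\cap gU'\ne0\}|}{|G|}.
\]
For each $g\in G$, the map $(U,U')\mapsto(U,gU')$ permutes $\cU\times\cU'$.
Hence the proportion of pairs in $\cU\times\cU'$ that fail to span $V$ is the
average of $\varphi$ over $\cU\times\cU'$. It therefore suffices to fix
non-degenerate $U$ and $U'$ and prove that $\varphi\le c/|\F|$.

For a hermitian or orthogonal space $W$ and $a\in\F_q$, let $s_a(W)$ be the
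number of \emph{non-zero} vectors $w\in W$ with $Q(w)=a$. These numbers are
well known (see \cite[Section~6.2]{LN}); we include the count for completeness.

\begin{lemma}\label{L:s}
Let $W$ be non-degenerate, let $m\ge1$ and let $0\ne a\in\F_q$.
\begin{enumerate}
\item[\rm(a)] If $W$ is orthogonal of dimension $2m$ and type $\eps=\pm1$, or
if $W$ is hermitian of dimension $m$ and $\eps=(-1)^m$, then
\[
  s_0(W)=(q^m-\eps)(q^{m-1}+\eps)\quad\text{and}\quad
  s_a(W)=(q^m-\eps)q^{m-1}.
\]
\item[\rm(b)] If $W$ is orthogonal of dimension $2m+1$ and $q$ is odd, then
\[
  s_0(W)=q^{2m}-1\quad\text{and}\quad s_a(W)=q^{2m}\pm q^m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An orthogonal space has the normal form $Q(x,y,z)=x\cdot y+Q_0(z)$, with
$x,y\in\F_q^k$ and $z\in A$, where $(k,A,Q_0)$ is
\[
  (m,\,0,\,0),\qquad (m-1,\,\F_{q^2},\,z^{q+1})\qquad\text{or}\qquad
  (m,\,\F_q,\,\lambda z^2)\ \text{ with }\lambda\ne0,
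\]
for $\eps=1$, $\eps=-1$ and odd dimension, respectively
\cite[Chapter~11]{Taylor}. A hermitian space is a perpendicular sum of planes
with $Q=xy^q+x^qy$ and at most one $1$-space with $Q=z^{q+1}$
\cite[Chapter~10]{Taylor}. As $xy^q+x^qy$ is a dot product in suitable
$\F_q$-coordinates, it has the first normal form if $m$ is even and the second
if $m$ is odd.

For $x\ne0$ the equation $Q(x,y,z)=b$ is a non-trivial linear equation in $y$.
Thus for any $b\in\F_q$ the total number of solutions is
$(q^k-1)q^{k-1}|A|+q^k|Q_0^{-1}(b)|$. Here $|Q_0^{-1}(0)|=1$, while
$|Q_0^{-1}(a)|$ is $0$ in the first case, $q+1$ in the second, and $0$ or $2$
in the third. Substituting, and discarding the zero vector, gives the formulas.
\end{proof}

\section{A counting lemma}\label{S:count}

Suppose that $V$ is hermitian or orthogonal. Let $T=U\times U'$ be the
external perpendicular sum of $U$ and $U'$, with the form on $U'$ negated, so
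that
\[
  Q(u,u')=Q(u)-Q(u').
\]
Then $T$ is non-degenerate of dimension $d$, and is hermitian or orthogonal
according as $V$ is. In the orthogonal case its type may differ from that
of~$V$.

\begin{lemma}\label{L:count}
Let $s$ be the least non-zero value of $s_a(V)$ for $a\in\F_q$. Then
\[
  \varphi\le\frac{R}{|\F|-1},\qquad\text{where}\quad R=\frac{s_0(T)}{s}.
\]
\end{lemma}

\begin{proof}
Count the triples $(g,u,u')\in G\times U\times U'$ with $gu'=u\ne0$. Each of
the $\varphi|G|$ elements $g$ with $U\cap gU'\ne0$ occurs in at least $|\F|-1$
triples. If a pair $(u,u')$ occurs, then $Q(u)=Q(u')=a$ for some $a$, so at
most $s_0(T)$ pairs occur. By Witt's Theorem the non-zero vectors $v\in V$ with
$Q(v)=a$ form one $G$-orbit, so such a pair occurs in exactly
$|G|/s_a(V)\le|G|/s$ triples. Hence $\varphi|G|(|\F|-1)\le s_0(T)|G|/s$.
\end{proof}

\section{The unitary case}\label{S:U}

\begin{theorem}\label{T:U}
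If $V$ is hermitian and $(n,n',q)\ne(1,1,2)$, then $\varphi\le 3/(2q^2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:s}(a) we have $s_0(T)=s_0(V)=(1+(-1)^dq^{1-d})\,s_a(V)$ for all
$a\ne0$. Thus $R=1$ if $d$ is odd, and $R=1+q^{1-d}$ if $d$ is even.
Lemma~\ref{L:count} gives $q^2\varphi\le R\cdot q^2/(q^2-1)$. If $d\ge3$, this
is at most $\frac98\cdot\frac43=\frac32$. If $d=2$, then $q\ge3$ and it is at
most $\frac43\cdot\frac98=\frac32$.
\end{proof}

\section{The symplectic case}\label{S:Sp}

The argument in this section does not need $U$ to be non-degenerate.

\begin{theorem}\label{T:Sp}
If $V$ is symplectic, then
$\displaystyle 1-\varphi\ge\prod_{j=1}^{n'}(1-q^{-j})\ge1-\frac{3}{2q}$.
\end{theorem}

\begin{proof}
We choose mutually perpendicular hyperbolic pairs
$(v_1,v_2),\dots,(v_{n'-1},v_{n'})$, one vector at a time. Given
$v_1,\dots,v_{i-1}$, let $H$ be the span of the pairs completed so far. Then
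$W=H^\perp$ is non-degenerate and $V=H\oplus W$. Choose $v_i$ uniformly from
\[
  S=\begin{cases}
    W\setminus\{0\}&\text{if $i$ is odd,}\\
    \{v\in W:\beta(v_{i-1},v)=1\}&\text{if $i$ is even.}
  \end{cases}
\]
This procedure is $G$-invariant, and $G$ is transitive on non-degenerate
$n'$-subspaces by Witt's Theorem. So $\langle v_1,\dots,v_{n'}\rangle$ is
uniformly distributed on the orbit of $U'$, and it is a complement to $U$ with
probability $1-\varphi$.

At each step, every subspace $Y$ of $W$ satisfies
\begin{equation}\label{E:SY}
  \frac{|S\cap Y|}{|S|}\le\frac{|Y|}{|W|}.
\end{equation}
Indeed, for odd $i$ the left side is $(|Y|-1)/(|W|-1)$. For even $i$ we have
$0\ne v_{i-1}\in W$, so $|S|=|W|/q$, while $|S\cap Y|$ is $0$ or $|Y|/q$
according as $\beta(v_{i-1},\cdot)$ vanishes on $Y$ or not.

Let $X=U+\langle v_1,\dots,v_{i-1}\rangle$. Since $H\le X$, we have $X+W=V$.
By \eqref{E:SY} with $Y=X\cap W$, whatever the earlier choices, the probability
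that $v_i\in X$ is at most
\[
  \frac{|X\cap W|}{|W|}=\frac{|X|}{|V|}\le q^{-(n'-i+1)}.
\]
Now $\langle v_1,\dots,v_{n'}\rangle$ is a complement to $U$ precisely when
$v_i\notin X$ at every step. This proves the first inequality. The second is a
standard estimate (compare \cite[Lemma~3.5]{NP}):
\begin{equation}\label{E:prod}
  \prod_{j=1}^{n'}(1-q^{-j})\ge(1-q^{-1})\Bigl(1-\sum_{j\ge2}q^{-j}\Bigr)
  =1-\frac1q-\frac1{q^2},
\end{equation}
and the right side is at least $1-3/(2q)$.
\end{proof}

\begin{remark}
The constant $10/7$ of \cite{GIM} also follows. For $q\ge3$ it is implied by
\eqref{E:prod}, and for $q=2$ the product is at least
$\frac12\cdot\frac34\cdot\frac78\cdot(1-\sum_{j\ge4}2^{-j})
=\frac{147}{512}>\frac27$.
\end{remark}

\section{The orthogonal case}\label{S:O}

\begin{theorem}\label{T:O}
If $V$ is orthogonal and $n,n',q$ are as in Table~$\ref{tab}$, then
$\varphi\le5/(2q)$.
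\end{theorem}

\begin{proof}
We bound $R$ using Lemma~\ref{L:s}. If $d=2m+1$, then
\[
  R\le\frac{q^{2m}-1}{q^{2m}-q^m}=1+q^{-m}\le\frac43.
\]
If $d=2m\ge4$, put $M=q^{2m-1}-1$ and $D=q^m-q^{m-1}$. Each of $s_0(T)$ and
$s_0(V)$ equals $M\pm D$, and $s_a(V)\ge q^{2m-1}-q^{m-1}\ge M-D$ for $a\ne0$.
Moreover
\[
  M=(q-1)(1+q+\dots+q^{2m-2})\ge(q-1)(q^{m-1}+q^m)=(q+1)D\ge4D,
\]
so $R\le(M+D)/(M-D)\le5/3$. Thus for all $d\ge3$, Lemma~\ref{L:count} gives
\[
  q\varphi\le R\cdot\frac{q}{q-1}\le\frac53\cdot\frac32=\frac52.
\]
If $d=2$, then $s_0(T)\le2(q-1)$ and every non-zero $s_a(V)$ is at least $q-1$,
so $R\le2$. Here $n=n'=1$, so the conditions in Table~\ref{tab} force $q\ge5$,
and $q\varphi\le2\cdot\frac54=\frac52$.
\end{proof}

\begin{remark}
The unitary and orthogonal constants cannot be lowered over the full range of
Table~\ref{tab}. Take $n=n'=1$ and $U=U'$, so that $1/\varphi$ is the length of
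the $G$-orbit of $U$ (compare \cite[Sections~4 and~6]{GNP}). This length is
$q(q-1)$ in a hermitian plane and $(q-1)/2$ in a hyperbolic orthogonal plane.
Hence equality holds in Theorem~\ref{T:U} for $q=3$, and in Theorem~\ref{T:O}
for $q=5$.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
Theorems~\ref{T:U}, \ref{T:Sp} and~\ref{T:O} show that
$\varphi(U,U')\le c/|\F|$ for every $(U,U')\in\cU\times\cU'$. Averaging as in
Section~\ref{S:plan}, the proportion of spanning pairs is at least $1-c/|\F|$.
This is positive because $c<|\F|$ in each line of Table~\ref{tab}.
\end{proof}

\end{document}
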